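\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\O}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{\Large\bf THE DISC FORMULA FOR THE RELATIVE EXTREMAL FUNCTION UP TO THE BOUNDARY}
\author{Claude}
\date{Autonomous unpublished manuscript}

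\begin{document}
\maketitle

\begin{abstract}\noindent
We extend the disc formula of Edigarian and Sigurdsson from Borel subsets of a domain to Borel subsets of its closure. It holds for all such sets if the boundary has property (P), in particular on B-regular domains. It fails for a compact set in the boundary of a smooth convex domain in $\C^3$, which answers their question.
\end{abstract}

\section{Introduction}

Let $D$ be a relatively compact open subset of a connected complex manifold $X$. For a function $u$ on $D$, let $u^*$ be its upper semicontinuous regularization on $\overline D$. For $A\subset X$ put
$$
\omega(\cdot,A,D)=\sup\{u\in\PSH(D)\,;\,u\le0,\ u^*\le-1\text{ on }A\cap\overline D\}.
$$
If $A\subset D$, then $\omega^*(\cdot,A,D)$ is the usual {\it relative extremal function}. If $A\subset\partial D$, it is the boundary version studied in \cite{Sa,P,ES,DW}, which generalizes harmonic measure.

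Let $\D$ be the unit disc and $\sigma$ the normalized arc length on $\T=\partial\D$. Write $\cA(D)=\O(\D,D)\cap C(\overline\D,\overline D)$. For a Borel set $A$ put $\sigma_f(A)=\sigma(\T\cap f^{-1}(A))$ and
$$
\Omega(x,A,D)=-\sup\{\sigma_f(A)\,;\,f\in\cA(D),\ f(0)=x\},\qquad x\in D.
$$
The submean inequality on the circles $r\T$, $r<1$, and Fatou's lemma give $\omega\le\Omega$. For open $A\subset D$ we have equality by the theorem of Poletsky \cite{P} and Rosay \cite{Ro}, even if only discs in $\O(\overline\D,D)$, i.e., holomorphic near $\overline\D$, are used.

Recall that $X$ is a {\it Josefson manifold} if each locally pluripolar set lies in $\{u=-\infty\}$ for some $u\in\PSH(X)$, $u\not\equiv-\infty$. Stein manifolds are examples \cite{Be}. For a relatively compact domain $D$ in such a manifold, Edigarian and Sigurdsson \cite[Th.~3.1]{ES} (see also \cite{ES2}) proved that
\begin{equation}\label{eq:main}
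\omega(\cdot,A,D)\le\Omega(\cdot,A,D)\le\omega^*(\cdot,A,D)
\end{equation}
for all Borel sets $A\subset D$. For $A\subset\partial D$ they obtained the weaker estimate
\begin{equation}\label{eq:weak}
\Omega(\cdot,\overline A,D)\le\omega^*(\cdot,A,D)
\end{equation}
under two assumptions \cite[Th.~4.10]{ES}. The domain is weakly regular, a condition satisfied by all bounded Dirichlet regular domains in $\C^n$ \cite[Prop.~4.1]{ES}, and $A$ is the union of a locally pluriregular set and a b-pluripolar set. Here $E$ is called {\it b-pluripolar} if $u^*=-\infty$ on $E$ for some negative $u\in\PSH(D)$, $u\not\equiv-\infty$. They asked whether the assumption on $A$ can be omitted \cite[Question~4.11]{ES}. Later work treats Perron--Bremermann envelopes by means of proper discs \cite{E}, b-pluripolar hulls \cite{DW}, and other definitions of the boundary extremal function \cite{DW2}. We have not found an answer to the question in the literature.

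Our aim is to extend \eqref{eq:main} itself to subsets of $\overline D$. We use a local, one-sided form of a condition of Catlin \cite{Ca}. We say that $D$ has {\it property} (P) at $p\in\partial D$ if $p$ has a neighbourhood $Q$ with holomorphic coordinates $z$ such that, for every $M>0$, there are an open set $W$ with $Q\cap\partial D\subset W\subset Q$ and a function $\lambda:W\cap D\to[0,1]$ for which $\lambda-M|z|^2$ is plurisubharmonic. The choice of coordinates is immaterial. Let $\Sigma=\Sigma(D)$ be the compact set of boundary points where (P) fails. We call $A\subset\overline D$ {\it admissible} if $A\cap\Sigma$ is open and closed in $\Sigma$, for instance if $A\cap\Sigma=\emptyset$ or $\Sigma\subset A$.

Our main result is that {\sl \eqref{eq:main} holds for every relatively compact domain $D$ in a Josefson manifold and every admissible Borel set $A\subset\overline D$.} (See Th.~\ref{th:main}.) Subsets of $D$ are admissible, so this extends \cite[Th.~3.1]{ES}. If $\Sigma=\emptyset$, it applies to all Borel subsets of $\overline D$, and so removes both the regularity assumption and the closure from \eqref{eq:weak}. This is the case for strictly pseudoconvex domains, for smoothly bounded pseudoconvex domains of finite type in $\C^n$ \cite{Ca}, and for all B-regular domains. Indeed, a B-regular domain has a function $\rho\in C(\overline D)$ which vanishes on $\partial D$ and for which $\rho-|z|^2$ is plurisubharmonic \cite{Si}, and we can take $\lambda=1+M\rho$.

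The interior proof rests on the theorem of Bedford and Taylor that $\omega^*(\cdot,A,D)=-1$ on $A$ outside a pluripolar set. At the boundary this breaks down: for a torus $A$ in the sphere, $\omega^*$ vanishes at every point of $A$ but is negative in the ball \cite{DW}. After some preparation in Section 2, we prove a substitute in Section 3 (see Th.~\ref{th:screen}) and deduce that admissible Borel sets can be approximated by compact subsets. In Section 4 we combine this with the iteration of discs from \cite{P,ES}.

In Section 5 we show that the hypothesis cannot be dropped. There are a bounded convex domain $D\subset\C^3$ with $C^\infty$ boundary and a compact set $K\subset\partial D$ with $\Omega(\cdot,K,D)\equiv0$ and $\omega^*(\cdot,K,D)<0$ on $D$. (See Th.~\ref{th:convex}.) Thus the answer to the question of Edigarian and Sigurdsson is positive under property (P), and negative in general, even for smooth convex domains.

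\section{Patching outside small sets}

From now on $X$ is a Josefson manifold of dimension $n$, $d$ is the distance of a complete hermitian metric, and $D\Subset X$ is open. We fix a smooth volume form for which $D$ has volume at most $1$, and write $\|\cdot\|$ for the norm of $L^1(D)$. A {\it coordinate ball} is a set $B=\{|z|<1\}$, where the chart $z$ maps onto a neighbourhood of the closed unit ball. We put $\frac12B=\{|z|<\frac12\}$.

A function on $F\subset X$ is said to equal $-1$ {\it near} $A$ if it does so on $F\cap U$ for some open $U\supset A$ in $X$. Let $\cU(A,D)$ consist of all $u\in\PSH(D)$ with $-1\le u\le0$ which equal $-1$ near $A$. Replacing $u$ by $\max(u-\eps,-1)$, we see that $\omega(\cdot,A,D)=\sup\cU(A,D)$. By Choquet's lemma, some increasing sequence in $\cU(A,D)$ converges almost everywhere to $\omega^*(\cdot,A,D)$. Hence
$$
c(A):=\|\omega^*(\cdot,A,D)\|=\inf\{\|u\|\,;\,u\in\cU(A,D)\}.
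$$
The set function $c$ is increasing and countably subadditive, and it vanishes on locally pluripolar sets. Moreover, $c(A)$ is the infimum of $c(U)$ over open $U\supset A$, so $c$ is continuous along decreasing sequences of compact sets.

For $F\subset D$, let $\cP(F)$ be the class of functions $F\to\R$ which, near each point of $F$, are restrictions of plurisubharmonic functions.

\begin{lemma}\label{lem:trunc}
Let $F$ be relatively closed in $D$, let $H\in\cP(F)$ with $H<0$, and let $u\in\PSH(D)$ with $u\le-1$ on $D\setminus F$. Then $\max(u+H,-1)$, extended by $-1$ to $D\setminus F$, is plurisubharmonic on $D$.
\end{lemma}

\begin{proof}
Near a point of $F$, a local extension $\tilde H$ of $H$ is negative, so the function equals $\max(u+\tilde H,-1)$. On the open set $D\setminus F$ it is constant.
\end{proof}

If $X$ has a smooth strictly plurisubharmonic function, the next result follows from Richberg's patching \cite{Ri}, with $N=\emptyset$. In general we replace such a function by an average of functions with poles on pieces of hyperplanes.

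\begin{proposition}\label{prop:patch}
Let $\{B_i\}$ be a finite open covering of $\overline D$ and let $\eta>0$. There are $\delta\in(0,\eta)$ and an open set $N\subset D$ with $c(N)<\eta$ such that the following holds. If $F\subset D\setminus N$, $H_i\in\cP(F\cap B_i)$, and $|H_i-H_j|\le\delta$ on $F\cap B_i\cap B_j$, then there is $H\in\cP(F)$ with $H_i-\eta\le H\le H_i$ on $F\cap B_i$ for all $i$.
\end{proposition}

\begin{proof}
Choose finitely many coordinate balls $Q_k=\{|z^k|<1\}\subset B_{i(k)}$ such that the $\frac12Q_k$ cover $\overline D$, and an open $D'\Subset X$ containing all $\overline Q_k$. Let $\gamma\in(0,1)$, and let $m$ be the normalized area measure on $\D$.

For $1\le\nu\le n$ and $t\in\overline\D$, the compact set $\{x\in\overline Q_k\,;\,z^k_\nu(x)=t\}$ is globally pluripolar. So there are $u_{k\nu t}\in\PSH(D')$ and $r\in(0,\gamma)$ with
$$
-1\le u_{k\nu t}\le0,\qquad\|u_{k\nu t}\|<\gamma^2,\qquad
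u_{k\nu t}=-1\ \text{ on }Q_k\cap\{|z_\nu^k-t|<2r\}.
$$
By compactness we may use a single $r$ and take $t\mapsto u_{k\nu t}$ constant on the members of a finite Borel partition of $\overline\D$. Put
$$
\psi=\sum_{k,\nu}\int u_{k\nu t}\,dm(t),\qquad N=\{x\in D\,;\,\psi(x)<-\gamma\}.
$$
Then $c(N)\le\|\psi\|/\gamma<\eta$ for small $\gamma$.

Let $\ell_t(\zeta)=-\log\max(|\zeta-t|,r)$, and take $\kappa>0$ with $\kappa|\ell_t(\zeta)|\le\frac14$ for $t,\zeta\in\overline\D$. Define, on $D'$ and $Q_k$ respectively,
$$
\rho_k=\sum_\nu\int\max(u_{k\nu t},-\tfrac12)\,dm(t),\qquad
\tilde\rho_k=\sum_\nu\int\max\big(u_{k\nu t}+\kappa\ell_t(z^k_\nu),-\tfrac12\big)\,dm(t).
$$
Both are plurisubharmonic, since the second integrand is constant where $|z_\nu^k-t|<2r$ and $\ell_t$ is harmonic where $|\zeta-t|>r$.

Fix $x\in Q_k\cap D\setminus N$. The difference of the two integrands lies between $0$ and $\kappa\ell_t(z^k_\nu)$. It equals the latter unless $u_{k\nu t}(x)<-\frac14$, which happens on a set of $t$ of measure at most $4\gamma$. The functions $t\mapsto\ell_t(\zeta)$ are bounded in $L^2(m)$ uniformly in $r$ and $\zeta$, and $\int\ell_t(\zeta)\,dm(t)$ differs from $\frac12(1-|\zeta|^2)$ by at most $r^2/2$. The Cauchy--Schwarz inequality therefore gives
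$$
\big|\tilde\rho_k-\rho_k-\tfrac\kappa2(n-|z^k|^2)\big|\le C_n\kappa\sqrt\gamma
\qquad\text{on }Q_k\cap D\setminus N.
$$
Put $\tau_k=\tilde\rho_k+\sum_{j\ne k}\rho_j\in\PSH(Q_k)$. If $\gamma$ is small, then $\tau_j-\tau_k\ge\kappa/8$ at the points of $Q_k\cap\frac12Q_j\cap D\setminus N$ where $|z^k|>\frac34$.

Choose $s>0$ with $s|\tau_k|\le\eta/4$ for all $k$, let $\delta=\min(s\kappa/8,\eta/4)$, and set
$$
H(x)=\max\{H_{i(k)}(x)+s\tau_k(x)\,;\,x\in Q_k\}-\eta/2,\qquad x\in F.
$$
Near a point of $F\cap\partial Q_k$ the $k$-th term can be omitted. Hence $H\in\cP(F)$, and the required bounds follow from the choice of $s$ and $\delta$.
\end{proof}

We use two results of Bedford and Taylor \cite{BT}. The first is that negligible sets are pluripolar. The second is that increasing sequences converge in capacity, a consequence of the first, quasicontinuity, and Dini's theorem. Since open sets of small capacity have relative extremal functions which are small in $L^1$, it may be stated as follows.

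\medskip\noindent
(BT) {\sl Let $v_j$ be a uniformly bounded increasing sequence of plurisubharmonic functions near the closure of a coordinate ball $Q$, let $v=(\lim v_j)^*$, and let $\alpha>0$. Then there are $\psi_j\in\cU(Q\cap\{v_j<v-\alpha\},Q)$ which tend to $0$ in $L^1(Q)$.}

\medskip
We need a global version. The first half of its proof follows the minimum principle argument used for the domination principle in \cite{GL}; compare also \cite{V}.

\begin{proposition}\label{prop:conv}
Let $v_j$ be a uniformly bounded increasing sequence of plurisubharmonic functions on an open set $O\subset D$, and let $v=(\lim v_j)^*$. If $L\subset O$ is compact, $\alpha>0$, and $E_j=L\cap\{v_j<v-\alpha\}$, then $c(E_j)\to0$.
\end{proposition}

\begin{proof}
Take a smooth exhaustion $b\ge0$ of $X$ and a hermitian form $\theta$ with $dd^cb\le\theta/2$. Fix $\eps>0$. Let $\mathcal G$ be the family of quasi-plurisubharmonic functions $\phi:X\to[-1,0]$ with $dd^c\phi\ge-\eps\theta$ which equal $-1$ near some $E_i$. It is stable under maxima, so it contains an increasing sequence $g_j$ with $(\lim g_j)^*=g:=(\sup\mathcal G)^*$. We claim that $g=0$.

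Otherwise $\mu=\inf(g+sb)<0$ for some $s\in(0,\eps)$. Let $p$ be a limit point of a minimizing sequence, and let $Q=\{|z|<1\}$ be a coordinate ball centred at $p$ with $\overline Q\subset O$ or $\overline Q\cap L=\emptyset$. For small $a>0$, the function
$$
t=\mu-sb+a(1-2|z|^2)
$$
satisfies $t<0$ and $dd^ct\ge-\eps\theta$ on $Q$, and $t\le g-a/2$ where $|z|^2\ge\frac34$. Apply (BT) to $v_j$ and, after adding a smooth function, to $g_j$. We get non-positive $\psi_j\in\PSH(Q)$ which tend to $0$ in $L^1(Q)$ and are at most $-1$ near $Q\cap(E_j\cup\{g_j<g-a/2\})$. Then $t+\psi_j\le g_j$ where $|z|^2\ge\frac34$. So $\max(g_j,t+\psi_j)$, extended by $g_j$, belongs to $\mathcal G$. It follows that $t\le g$ almost everywhere on $Q$, and thus everywhere on $Q$. This gives $g+sb\ge\mu+a/2$ on $\frac12Q$, contrary to the choice of $p$.

Now cover $\overline D$ by finitely many coordinate balls $B_i$, and take bounded smooth $\rho_i<0$ on $B_i$ with $dd^c\rho_i\ge\theta$. Given $\eta>0$, take $N$ and $\delta$ from Prop.~\ref{prop:patch}, and then $\eps$ with $\eps|\rho_i|\le\delta$ for all $i$. By the claim there is $\phi\in\mathcal G$ with $\|\phi\|<\eta$. Patching the functions $\phi+\eps\rho_i$ gives $H\in\cP(D\setminus N)$ with $\phi-2\eta\le H<\phi$. Apply Lemma~\ref{lem:trunc} with $u\in\cU(N,D)$, $\|u\|<\eta$. The resulting function has norm at most $4\eta$ and lies in $\cU(E_j,D)$ for all large $j$.
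\end{proof}

\section{Approximation at the boundary}

We say that an open set $V\subset D$ {\it screens} $A\subset\overline D$ if for each $p\in A$ there are an open neighbourhood $B$ of $p$ in $X$ and $\eps\in(0,1)$ with
\begin{equation}\label{eq:screen}
\{x\in D\cap B\,;\,\omega^*(x,A,D\cap B)<-1+\eps\}\subset V.
\end{equation}
This inclusion persists when $A$ or $B$ is made smaller. The set $V$ need not contain the trace on $D$ of a neighbourhood of any point of $A$. Nevertheless it can serve as a neighbourhood of $A$, in the following sense.

\begin{theorem}\label{th:screen}
Let $V\subset D$ be open, and let $A$ be a countable union of admissible sets, each of which is screened by $V$. For every $u\in\cU(V,D)$ and $\eta>0$ there is $\tilde u\in\cU(A,D)$ with $\tilde u\le u$ and $\|u-\tilde u\|<\eta$. In particular,
$$
\omega(\cdot,V,D)\le\omega^*(\cdot,A,D).
$$
\end{theorem}

Three lemmas precede the proof. Property (P) enters through the first one.

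\begin{lemma}\label{lem:approx}
Let $Y\subset\partial D$ be a compact subset of a coordinate ball, let $\chi\in C^\infty(X,\R)$ be constant near $Y\cap\Sigma$, and let $\delta>0$. Then there are an open $W\supset Y$ and $\beta\in\PSH(W\cap D)$ with $|\beta-\chi|\le\delta$.
\end{lemma}

\begin{proof}
Cover $Y$ by finitely many balls $\{|z-a_i|<r_i\}$ such that the closure of each $B_i=\{|z-a_i|<2r_i\}$ lies either in an open set where $\chi$ is constant or in a set $Q$ as in the definition of (P). The function $l_i=|z|^2-|z-a_i|^2+r_i^2$ is pluriharmonic. It exceeds $|z|^2$ on the smaller ball and equals $|z|^2-3r_i^2$ on $\partial B_i$. Take $s>0$ with $s|l_i|\le\delta/2$ on $B_i$ for all $i$, and put $\gamma=\min(\delta/2,\,s\min_ir_i^2)$.

Let $\beta_i=\chi$ in the first case, and $\beta_i=\chi+\gamma\lambda$, with $M$ large, in the second. Then $\beta_i$ is plurisubharmonic in $D$ near $\overline B_i\cap\partial D$. For $x\in D$ close to $Y$ put $\beta(x)=\max\{\beta_i(x)+sl_i(x)\,;\,x\in B_i\}$. The $i$-th term can be omitted near $\partial B_i$, so $\beta$ is plurisubharmonic, and $|\beta-\chi|\le\delta$.
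\end{proof}

In the next two lemmas $B$ is a coordinate ball, $E\subset\partial D$ is any set containing $\Sigma\cap B$, and $w=\omega^*(\cdot,E,D\cap B)$. We first approximate $w$ uniformly up to $\partial D$, outside a prescribed neighbourhood of $E$ and a small set.

\begin{lemma}\label{lem:unif}
Let $U\supset E$ be open and $\delta,\eta>0$. There are an open $N\subset D$ with $c(N)<\eta$ and $v\in\cP(D\cap\frac12B\setminus N)$ such that $-1\le v\le0$, $v=-1$ near $E$, and $v\ge w-\delta$ outside $U$.
\end{lemma}

\begin{proof}
Put $Y=\partial D\cap\overline{\frac12B}$. Choose an increasing sequence of smooth functions $\chi_k:X\to[0,1]$, $k\ge1$, with compact supports in $U$, such that $\chi_1=1$ near $Y\cap\Sigma$ and the interiors of the sets $\{\chi_k=1\}$ exhaust $U$. Let $\delta_k=2^{-k}\delta/6$ for $k\ge0$. Lemma~\ref{lem:approx} gives $\beta_k\in\PSH(W_k\cap D)$ with $|\beta_k+\chi_k|\le\delta_k$, where $W_k=\{d(\cdot,Y)<r_k\}$ and $r_k$ decreases strictly to $0$. Put $W_0=X$ and $\beta_0=\chi_0=0$.

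The set $L_k=(\overline D\cap\overline{\frac12B})\setminus W_{k+2}$ is compact in $D\cap B$. By Choquet's lemma and Prop.~\ref{prop:conv}, there are $v_k\in\cU(E,D\cap B)$ and open sets $N_k\subset D$ with $c(N_k)<2^{-k-1}\eta$ and $v_k\ge w-\delta_k$ on $L_k\setminus N_k$. Let $N=\bigcup_{k\ge0}N_k$. On $D\cap\frac12B\setminus N$ define
$$
v(x)=\max\{t_k(x)\,;\,x\in W_k\},\qquad t_k=v_k+\beta_k-3\sum_{j<k}\delta_j.
$$
Locally only finitely many terms occur. Since $v_{k+1}\le w$ and $\chi_{k+1}\ge\chi_k$, we have $t_{k+1}\le t_k$ on $W_{k+1}\cap L_k\setminus N$. So $t_{k+1}$ can be omitted near $\partial W_{k+1}$, and $v$ is in the class $\cP$.

We have $v\ge v_0\ge-1$ and $t_k\le v_k-\chi_k\le0$. A point of $E$ has a neighbourhood on which $\chi_k=1$ for all but finitely many $k$, and a smaller one on which $v_k=-1$ for the remaining $k$. Hence $v=-1$ near $E$. Finally let $x\notin U$, and let $k$ be the largest index with $x\in W_k$. Then $x\in L_k$ and $\chi_k(x)=0$, so $v(x)\ge w(x)-3\sum_{j\le k}\delta_j\ge w(x)-\delta$.
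\end{proof}

Where $w$ stays away from $-1$, iteration improves the lower bound from $w$ to $0$.

\begin{lemma}\label{lem:boost}
Assume that $\{w<-1+\eps\}\subset V$ for some $\eps\in(0,1)$. Let $U\supset E$ be open and $\delta,\eta>0$. There are an open $N\subset D$ with $c(N)<\eta$ and $h\in\cP(D\cap\frac12B\setminus(V\cup N))$ such that $-1\le h\le0$, $h=-1$ near $E$, and $h\ge-\delta$ outside $U$.
\end{lemma}

\begin{proof}
For $\delta=1$ take $h=-1$. With $q=1-\eps/2$, it suffices to pass from $\delta$ to $q\delta$. Let $h$ be given for $\delta$ and $\eta/2$, and let $U_1$ be open with $E\subset U_1\subset U$ and $h=-1$ on $U_1$. The open set
$$
U_2=\{x\in U_1\,;\,d(x,\partial D)<d(x,X\setminus U_1)\}
$$
contains $E$, and $\overline U_2\cap D\subset U_1$. Let $v$ be given by Lemma~\ref{lem:unif} for $U_2$, $\eps/2$ and $\eta/2$, and let $N$ be the union of the two exceptional sets.

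On $D\cap\frac12B\setminus(V\cup N)$ we have $v\ge-q$ outside $U_2$. Put $h'=v$ in $U_2$ and $h'=\max(v,qh)$ outside $U_2$. Then $h'=v$ on all of $U_1$. The open sets $U_1$ and $X\setminus\overline U_2$ cover $D$, so $h'$ is in the class $\cP$. It equals $-1$ near $E$ and is at least $-q\delta$ outside $U$.
\end{proof}

\begin{proof}[Proof of Th.~\ref{th:screen}]
Call a set {\it good} if the first assertion holds with it in place of $A$, for all $u$ and $\eta$. Countable unions of good sets are good: apply the assertion successively with summable errors and take the decreasing limit. So we may assume that $A$ is admissible and screened by $V$.

Subsets of $V$ and sets with $c=0$ are good. If $B$ is as in \eqref{eq:screen}, then $A\cap B\cap D\setminus V$ is negligible, hence locally pluripolar. Thus $A\cap D$ is good.

The set $A\cap\partial D$ is the union of the compact set $A\cap\Sigma$ and countably many sets $A\cap\partial D\cap B'$, where $B'\Subset B$, $B\cap\Sigma=\emptyset$, and $B$ satisfies \eqref{eq:screen}. Let $E$ be one of these sets. It remains to show that $E$ is good. Every point of $\overline E$ is the centre of a coordinate ball for which $E$ satisfies the hypotheses of Lemma~\ref{lem:boost}; for $E=A\cap\Sigma$ this uses admissibility. Choose such balls $B_1,\dots,B_l$ and an open $U_0\supset\overline E$ with $\overline U_0\subset\bigcup_i\frac12B_i$. As $\overline E\subset\partial D$, we may assume that $U_0\cap D$ has volume less than $\eta$.

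Apply Prop.~\ref{prop:patch} to the covering by $X\setminus\overline U_0$ and the $\frac12B_i$, obtaining $N_0$ and $\delta<\eta$. Fix an integer $m>2/\delta$. Using Lemma~\ref{lem:boost} $ml$ times, we find open sets $U_0\supset U_1\supset\dots\supset U_m\supset E$, an open set $N$ with $N_0\subset N\subset D$ and $c(N)<2\eta$, and functions $h_{ij}\in\cP(F\cap\frac12B_i)$, where $F=D\setminus(V\cup N)$, such that
$$
-1\le h_{ij}\le0,\qquad h_{ij}=-1\text{ on }U_j,\qquad h_{ij}\ge-\delta/2\text{ outside }U_{j-1}.
$$
Put $H_i=\frac1m\sum_{j=1}^mh_{ij}$ for $i\ge1$, and $H_0=0$ on $F\setminus\overline U_0$. If $x$ lies in exactly $k$ of the sets $U_1,\dots,U_m$, then
$$
-k/m-\delta\le H_i(x)\le-k/m
$$
whenever $H_i(x)$ is defined. So the $H_i$ can be patched. We get $H\in\cP(F)$ with $H\le0$, $H\le-1$ on $U_m$, and $H\ge-2\eta$ outside $U_0$.

Take $\psi\in\cU(N,D)$ with $\|\psi\|<2\eta$. Put $\tilde u=\max(u+\psi+H-\eta,-1)$ on $F$ and $\tilde u=-1$ on $V\cup N$. By Lemma~\ref{lem:trunc}, $\tilde u\in\cU(E,D)$. We have $\tilde u\le u$, and $u-\tilde u\le|\psi|+3\eta$ on $D\setminus U_0$. Hence $\|u-\tilde u\|<6\eta$, and $E$ is good.

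For the last assertion, note that $\tilde u\le\omega^*(\cdot,A,D)$. Letting $\eta\to0$, we get $u\le\omega^*(\cdot,A,D)$ almost everywhere, and therefore everywhere.
\end{proof}

For subsets of $D$ the following result goes back to Bedford and Taylor \cite{BT}; see \cite[Lemma~3.2]{ES}.

\begin{theorem}\label{th:cap}
If $A_1\subset A_2\subset\cdots$ are admissible, then $c(A_j)\to c(\bigcup_jA_j)$. Every admissible Borel set $A$ contains admissible compact sets $K_1\subset K_2\subset\cdots$ such that $\omega^*(\cdot,K_j,D)$ decreases to $\omega^*(\cdot,A,D)$ at every point of $D$.
\end{theorem}

\begin{proof}
Let $w$ be the decreasing limit of the functions $\omega^*(\cdot,A_j,D)$. The open set $V=\{w<-1+\eps\}$ screens every $A_j$, and $\max(w-\eps,-1)\in\cU(V,D)$. Th.~\ref{th:screen} gives $w-\eps\le\omega^*(\cdot,\bigcup_jA_j,D)$ for all $\eps\in(0,1)$, and the first assertion follows.

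Put $S=A\cap\Sigma$. On the locally compact second countable space $\overline D\setminus\Sigma$, the increasing set function $E\mapsto c(E\cup S)-c(S)$ is continuous along increasing sequences of sets and along decreasing sequences of compact sets. By Choquet's capacitability theorem \cite{Ch}, there are increasing compact sets $K_j$ with $S\subset K_j\subset A$ and $c(K_j)\to c(A)$. They are admissible. The limit of $\omega^*(\cdot,K_j,D)$ is plurisubharmonic, majorizes $\omega^*(\cdot,A,D)$, and has the same integral, so the two functions coincide.
\end{proof}

\section{The disc formula for Borel sets}

\begin{theorem}\label{th:main}
Let $D$ be a relatively compact domain in a Josefson manifold, and let $A\subset\overline D$ be a Borel set such that $A\cap\Sigma$ is open and closed in $\Sigma$. Then
$$
\omega(\cdot,A,D)\le\Omega(\cdot,A,D)\le\omega^*(\cdot,A,D)\qquad\text{on }D.
$$
Consequently $\Omega^*(\cdot,A,D)=\omega^*(\cdot,A,D)$, and the three functions above agree outside a pluripolar set. If $D$ has property {\rm(P)} at each boundary point, this holds for all Borel subsets of $\overline D$.
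\end{theorem}

We need the approximation theorem for discs from \cite{ES}, with an addition which keeps the interior of a limit disc inside $D$.

\begin{lemma}\label{lem:disc}
Let $\eps,r\in(0,1)$ and $\gamma>0$. Let $G_j$ be finitely many open subsets of $D$ of diameter less than $\eps$, and let $U,V\subset D$ be open sets with
$$
V\subset\bigcup_j\{x\in G_j\,;\,\omega(x,U\cap G_j,G_j)<-1+\eps\}.
$$
If $h\in\O(\overline\D,D)$ and $\Delta\subset\T\cap h^{-1}(V)$ is open and non-empty, then there are $g\in\O(\overline\D,D)$ and an open $\Delta'\subset\Delta$ such that
\begin{description}
\item{\rm(1)} $g(0)=h(0)$ and $d(g,h)\le2\eps$ on $\overline\D$,
\item{\rm(2)} $g(\Delta')\subset U$ and $\sigma(\Delta')\ge(1-\eps)^2\sigma(\Delta)$,
\item{\rm(3)} $d(g,h)\le\gamma$ on $r\overline\D$.
\end{description}
\end{lemma}

\begin{proof}
Without (3) this is a case of \cite[Th.~2.2]{ES}, where $D$ may be any complex manifold and $d$ any non-negative continuous function which vanishes on the diagonal. Take a continuous $\phi:\C\to[0,1]$ which equals $1$ on $r\overline\D$ and $0$ on $T=\{|t|>(1+r)/2\}$. Apply that theorem in $D\times\C$ to the disc $\zeta\mapsto(h(\zeta),\zeta)$, the sets $G_j\times T$, $U\times\C$, $V\times T$, and the function
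$$
((x,s),(y,t))\mapsto\big(1+2(\phi(s)+\phi(t))/\gamma\big)\,d(x,y).
$$
The first component of the resulting disc satisfies (1)--(3).
\end{proof}

\begin{lemma}\label{lem:sigma}
If $B$ is a coordinate ball, then $\Sigma(D\cap B)\subset\Sigma(D)$.
\end{lemma}

\begin{proof}
Let $p\in\partial(D\cap B)\setminus\Sigma(D)$, let $Q$ be a small neighbourhood of $p$, and let $M>0$. We use the coordinates of $B$. If $p\in D$, put $\lambda_1=0$. Otherwise take $W$ and $\lambda$ from (P) on a larger neighbourhood, and a smooth $\phi:X\to[0,1]$ with compact support in $W$ which equals $1$ near $\overline Q\cap\partial D$. Extend $\lambda_1=\max(\lambda+\phi-1,0)$ by zero to $D\cap Q$. In both cases $\lambda_1+C|z|^2$ is plurisubharmonic for some $C\ge0$.

Put $\lambda_2=\max(1+(C+M)(|z|^2-1),0)$. On $D\cap B\cap Q$ we have $0\le\lambda_1+\lambda_2\le2$, and $\lambda_1+\lambda_2-M|z|^2$ is plurisubharmonic near both $\partial D$ and $\partial B$. Division by $2$ shows that $D\cap B$ has (P) at $p$.
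\end{proof}

\begin{proof}[Proof of Th.~\ref{th:main}]
By Th.~\ref{th:cap} it suffices to prove $\Omega(\cdot,K,D)\le\omega^*(\cdot,K,D)$ for admissible compact sets $K$. Suppose $\omega^*(x_0,K,D)<-a<0$, and let $\eps_m\in(0,1)$ be summable. For each $m\ge1$, cover $K$ by finitely many coordinate balls $B^m_j$ with centres in $K$ and diameters less than $\eps_m$. Put $G_j^m=D\cap B_j^m$ and
$$
V_m=\bigcup_j\{x\in G^m_j\,;\,\omega^*(x,K,G^m_j)<-1+\eps_m\}.
$$
Then $V_m$ screens $K$, so $\omega(x_0,V_1,D)<-a$ by Th.~\ref{th:screen}. The Poletsky--Rosay theorem gives $h_1\in\O(\overline\D,D)$ with $h_1(0)=x_0$ and $\sigma(\Delta_1)>a$, where $\Delta_1=\T\cap h_1^{-1}(V_1)$.

Now let $G=G^m_j$. Relative to the open set $G$, the set $K\cap\overline G$ is admissible by Lemma~\ref{lem:sigma}. It is screened by $V_{m+1}\cap G$, because $\omega^*(\cdot,K,G\cap B^{m+1}_i)\ge\omega^*(\cdot,K,G^{m+1}_i)$. Hence Th.~\ref{th:screen}, applied in $G$, gives
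$$
\omega(\cdot,V_{m+1}\cap G,G)\le\omega^*(\cdot,K,G).
$$
So Lemma~\ref{lem:disc} applies with $V=V_m$, $U=V_{m+1}$ and $\eps=\eps_m$. By induction we obtain discs $h_m\in\O(\overline\D,D)$ centred at $x_0$ and decreasing open sets $\Delta_m\subset\T$ with
$$
h_m(\Delta_m)\subset V_m,\qquad\sigma(\Delta_{m+1})\ge(1-\eps_m)^2\sigma(\Delta_m),\qquad d(h_{m+1},h_m)\le2\eps_m,
$$
and
$$
d(h_{m+1},h_m)\le2^{-m-1}\min_{k\le m}d\big(h_k(\overline\D),\partial D\big)\qquad\text{on }(1-2^{-m})\overline\D.
$$
The $h_m$ converge uniformly to a map $h:\overline\D\to\overline D$. On $(1-2^{-k})\overline\D$ we have $d(h,h_k)\le\frac12d(h_k(\overline\D),\partial D)$, so $h(\D)\subset D$ and $h\in\cA(D)$. Since $V_m$ lies within distance $\eps_m$ of $K$, the disc $h$ maps $\bigcap_m\Delta_m$ into $K$. Thus $\sigma_h(K)\ge a\prod_m(1-\eps_m)^2$. The product can be taken arbitrarily close to $1$, so $\Omega(x_0,K,D)\le-a$.
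\end{proof}

If $A\subset D$, discs with $f(\overline\D)\subset D$ suffice, as in \cite[Th.~3.1]{ES}. To see this, apply the theorem to $A\cap D_j$, where the domains $D_j\Subset D$ increase to $D$. The decreasing limit of $\omega^*(\cdot,A\cap D_j,D_j)$ equals $-1$ on $A$ outside a pluripolar set, so it is at most $\omega^*(\cdot,A,D)$.

The sets $A\cup\Sigma$ and $A\setminus\Sigma$ are always admissible. This gives a statement with no condition on $A$ or $\partial D$.

\begin{corollary}
For every relatively compact domain $D$ in a Josefson manifold and every Borel set $A\subset\overline D$,
$$
\Omega(\cdot,A\cup\Sigma,D)\le\omega^*(\cdot,A,D)\quad\text{and}\quad
\Omega(\cdot,A,D)\le\omega^*(\cdot,A\setminus\Sigma,D).
$$
\end{corollary}

We also get a boundary analogue of the description of pluripolar sets in \cite[Cor.~3.5]{ES}.

\begin{corollary}\label{cor:polar}
Let $D$ and $A$ be as in Th.~\ref{th:main}. Then $A$ is b-pluripolar if and only if there is $x\in D$ such that $\sigma_f(A)=0$ for all $f\in\cA(D)$ with $f(0)=x$.
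\end{corollary}

\begin{proof}
If $u\in\PSH(D)$ is negative, $u^*=-\infty$ on $A$, and $u(x)>-\infty$, then $\omega(x,A,D)=0$, so $\Omega(x,A,D)=0$. Conversely, $\Omega(x,A,D)=0$ implies $\omega^*(x,A,D)=0$, and then $c(A)=0$ by the maximum principle. Take $u=\sum_ju_j$, where $u_j\in\cU(A,D)$ and $\|u_j\|<2^{-j}$.
\end{proof}

\section{Boundary sets missed by analytic discs}

Bounded convex domains are Dirichlet regular. So the next result shows that \eqref{eq:weak}, and also Cor.~\ref{cor:polar}, can fail for a compact set in the boundary of a weakly regular domain.

\begin{theorem}\label{th:convex}
There are a bounded convex domain $D\subset\C^3$ with $C^\infty$ boundary and a compact set $K\subset\partial D$ such that $\omega^*(\cdot,K,D)<0$ on $D$, while $\sigma_f(K)=0$ for every $f\in\cA(D)$.
\end{theorem}

A part of $\partial D$ will be foliated by discs along which the transversal complex structure varies. We select a compact family of these discs which is large near their centres but cannot be reached by analytic discs near their rims. The set $K$ is the union of the rims.

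For $(s,z,w)\in\C^2\times\D$ put
$$
\Phi(z,w)=\max_{a\in\C}\big(\re(2\bar az-w\bar a^2)-|a|^2\big).
$$
This function is convex, $0\le\Phi\le|z|^2/(1-|w|)$, and the maximum is attained where $z=a+w\bar a$. The equations
\begin{equation}\label{eq:coord}
s=\xi+|a|^2+w\bar a^2,\qquad z=a+w\bar a
\end{equation}
define real analytic coordinates $(\xi,a,w)$ on $\C^2\times\D$, and $\re\xi=\re s-\Phi$. Let $S=\{\re\xi>0\}$ and $M=\{\re\xi=0\}$. We take
$$
D=\{\Phi(z,w)-\re s+\chi_1(|w|^2)+\chi_2(|s|^2+|z|^2)<0\}\subset S.
$$
Here $\chi_1$ on $[0,1)$ and $\chi_2$ on $[0,\infty)$ are smooth, convex, non-decreasing and unbounded. They vanish on intervals so large that both added terms are zero near $\{|\xi|\le2,\ |a|\le2,\ |w|\le\frac23\}$. The defining function is a smooth convex exhaustion with negative minimum, so $D$ is bounded and convex with smooth boundary.

For $b\in\C$ and $k\ge1$ consider the complex affine maps
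$$
T_b(s,z,w)=(s-2\bar bz+w\bar b^2+|b|^2,\ z-b-w\bar b,\ w),\qquad
\Lambda_k(s,z,w)=(k^2s,kz,w).
$$
They send $(\xi,a)$ to $(\xi-2i\im(a\bar b),\,a-b)$ and to $(k^2\xi,ka)$, respectively, and so preserve $S$ and $M$. For $\eps>0$ put
$$
E_0=\{\re\xi=0,\ |a-\eps e^{-\xi}|<\eps^2\},\qquad
F(s,z,w)=\frac{e^{-s}(z/\eps-e^{-s})}w.
$$
We fix $\eps\in(0,\frac14)$ so small that
\begin{description}
\item{(a)} $\re F\ge\frac34$ on $E_0\cap\{\frac14<|w|<\frac34\}$;
\item{(b)} if $|w|<\eps^2$, $|t|<\eps^3$, and $(s,\eps e^{-s}+t,w)\in M$, then this point lies in $E_0$.
\end{description}
This is possible. In (a) we have $e^{-s}=e^{-\xi}+O(\eps^2)$ and $z/\eps=e^{-\xi}+we^\xi+O(\eps)$, so $F=1+O(\eps)$. In (b) we have $\re s\ge0$, so $a=O(\eps)$, $\xi=s+O(\eps^2)$, and $a=z-w\bar a=\eps e^{-\xi}+O(\eps^3)$.

On the set $Y=\{\re\xi\ge0,\ \frac14<|w|<\frac34\}$ we have $|F|\le C_\eps e^{-\re\xi-|a|^2/8}$. Hence, for the lattice $\Gamma=R(\Z+i\Z)$, the series $\Theta=\sum_{b\in\Gamma}F\circ T_b$ defines a continuous function on $Y$ which is holomorphic in the interior. Put $E=\bigcup_{b\in\Gamma}T_b^{-1}(E_0)$. By (a), we can fix $R$ so large that
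\begin{equation}\label{eq:theta}
|\Theta|\le Ce^{-\re\xi}\ \text{ on }Y,\qquad\re\Theta\ge\tfrac12\ \text{ on }\overline E\cap Y.
\end{equation}
For $k\ge1$ let $E_k=\Lambda_k^{-1}(E)$. These sets are open in $M$ and are defined by conditions on $(\xi,a)$ alone. Finally let
$$
O_0=\{\re\xi=0,\ |\xi|<1,\ |a|<1,\ |w|<\eps^2\}\subset\partial D.
$$

We shall use an elementary estimate of harmonic measure. If $v\le0$ is subharmonic on the half-disc $\{\re\zeta>0,\ |\zeta|<r\}$, $\gamma\ge0$, and $v^*\le-1+\gamma$ on the diameter, then
\begin{equation}\label{eq:half}
v(t)\le-1+\gamma+2t/r,\qquad0<t<r.
\end{equation}
Applied on lines parallel to the $s$-axis, it shows that $c(O_0)>0$.

\begin{lemma}\label{lem:thick}
If $O\subset O_0$ is open in $M$, then $c(O\cap E_k)\to c(O)$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Take $u_k\in\cU(O\cap E_k,D)$ with $\|u_k\|<c(O\cap E_k)+1/k$. Pass to a subsequence which realizes the lower limit of $\|u_k\|$ and converges almost everywhere to some $u\in\PSH(D)$. It suffices to show that $u^*\le-1$ on $O$, for then $c(O)\le\|u\|$.

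Fix $p\in O$. Choose $r>0$ such that, in the Euclidean ball $B(p,4r)$, we have $|w|<\eps^2$, $D=S$ and $M=O$. We claim that
\begin{equation}\label{eq:level}
u_k\le-1+C/\log k\qquad\text{on }B(p,2r)\cap\{\re\xi=1/k\}
\end{equation}
for large $k$. Let $x$ be in this set, choose $b\in\Gamma$ with $|ka(x)-b|\le R$, and put $\Psi=T_b\circ\Lambda_k$. Then $\Psi(x)=(s_0,z_0,w)$, where $|z_0|\le2R$ and $k\le\re s_0\le k+8R^2$. Since $|b|\le Ck$, for large $k$ the map $\Psi^{-1}$ sends all points $(s,z,w)$ with $|s-s_0|\le rk^2$ and $|z|\le\sqrt k$ into $B(p,4r)$. Put $v=u_k\circ\Psi^{-1}$.

For $|t|<\eps^3$, consider $s\mapsto v(s,\eps e^{-s}+t,w)$ on the half-disc $\re s>0$, $|s-i\im s_0|<rk^2/2$, with the value $-1$ where the point is not in $S$. By (b), this function equals $-1$ near each $s$ for which the point is in $M$. It is therefore subharmonic, and it equals $-1$ near the diameter because $\Phi\ge0$. By \eqref{eq:half} its value at $s_0$ is at most $-1+C/k$. Hence
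$$
v(s_0,z,w)\le-1+C/k\qquad\text{for }|z|\le\eps^3/2.
$$
The disc $\{(s_0,z,w)\,;\,|z|\le\sqrt k/2\}$ lies in $S$, and $v\le0$ on it. As $|z_0|\le2R$, the three circles theorem gives \eqref{eq:level}, with a constant independent of $x$.

Now apply \eqref{eq:half} on lines parallel to the $s$-axis, to half-discs of radius $r$ with diameters in $\{\re\xi=1/k\}$. In the limit we get $u\le-1+2\re\xi/r$ almost everywhere in $D$ near $p$, and so everywhere there. Thus $u^*(p)\le-1$.
\end{proof}

\begin{proof}[Proof of Th.~\ref{th:convex}]
By Lemma~\ref{lem:thick} we can choose $k_j\to\infty$ such that the sets $O_j=O_{j-1}\cap E_{k_j}$ satisfy $c(O_j)>c(O_0)/2$. Then $K_0=\bigcap_j\overline O_j$ has $c(K_0)>0$. In the coordinates $(\xi,a,w)$ we have $K_0=L\times\{|w|\le\eps^2\}$ for a compact set $L$. In the same coordinates put
$$
K=L\times\{|w|=\tfrac12\}\subset\partial D\cap\bigcap_j\overline E_{k_j}.
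$$
For fixed $(\xi,a)$ near $L$ with $\re\xi>0$, the equations \eqref{eq:coord} with $|w|\le\frac12$ describe an analytic disc in $D$ whose boundary is near $K$. The maximum principle gives $\cU(K,D)\subset\cU(K_0,D)$. So $c(K)\ge c(K_0)>0$, and consequently $\omega^*(\cdot,K,D)<0$ on $D$.

Suppose that $f\in\cA(D)$ and that $I=\T\cap f^{-1}(K)$ has positive length. Let $G$ be the intersection of $\D$ with a disc about a density point of $I$, so small that $f(\overline G)\subset Y$. The functions $g_j=\Theta\circ\Lambda_{k_j}\circ f$ are holomorphic on $G$ and continuous on $\overline G$. By \eqref{eq:theta} they are uniformly bounded and tend to $0$ at each point of $G$. Hence their boundary values tend to $0$ weak-$*$ with respect to harmonic measure, as one sees from the Fourier coefficients after mapping $G$ conformally onto $\D$. But $\re g_j\ge\frac12$ on $I\cap\partial G$, which has positive harmonic measure. This is a contradiction.
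\end{proof}

If convexity and smoothness are not required, there is a much simpler example, with the largest possible gap.

\begin{example}
Let $0<r_j<1$ increase strictly to $1$, and put
$$
D=\D^2\cup\bigcup_j\{(z,w)\in\C^2\,;\,r_{2j}<|z|<r_{2j+1},\ |w|<2\},\qquad K=\T\times2\T.
$$
There is an exterior cone at every boundary point, so $D$ is Dirichlet regular. The maximum principle, first in $w$ and then in $z$, shows that each $u\in\cU(K,D)$ equals $-1$ on $\D^2$. So $\omega^*(\cdot,K,D)=-1$ on $\D^2$. No path in $D$ converges to a point of $K$, so $\Omega(\cdot,K,D)\equiv0$.
\end{example}

The exceptional pluripolar set in Th.~\ref{th:main} cannot be avoided either.

\begin{example}
In the unit ball of $\C^2$, the circle $\T\times\{0\}$ has $\Omega=-1$ and $\omega^*=0$ at the origin. For the other inequality we use the Wermer type set of \cite{HST}. It is a non-empty closed set $Z=\{\varphi=-\infty\}$, where $\varphi\in\PSH(\C^2)$, which contains no non-constant analytic disc. For every ball $D$ centred at $0$, the polynomial hull of $K=Z\cap\partial D$ is $Z\cap\overline D$. Take $D$ so large that it meets $Z$. Dilating the functions in $\cU(K,D)$, we find that $\omega(\cdot,K,D)=-1$ on $Z\cap D$. If $f\in\cA(D)$ had $\sigma_f(K)>0$, then $f$ would be non-constant and $\varphi\circ f\equiv-\infty$. Hence $\Omega(\cdot,K,D)\equiv0$.
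\end{example}

We have not characterized the domains on which \eqref{eq:main} holds for all Borel subsets of the closure. In particular, our results leave the following cases undecided.

\begin{question}
Does \eqref{eq:main} hold for all Borel subsets of $\partial D$ when $D$ is a polydisc, or a smoothly bounded pseudoconvex domain in $\C^2$?
\end{question}

\end{document}
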